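\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}

\title{An Erd\H{o}s--Stone theorem for quadratically dense classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Tur\'an problem in a quadratically dense minor-closed class of matroids is asymptotically a Tur\'an problem for gain graphs over one of finitely many finite groups. The reason is a structure theorem: after deleting $o(n^2)$ elements, any simple rank-$n$ matroid in such a class splits into submatroids of Dowling geometries and of explicit lifted versions of them. No representability is assumed. It follows that every matroid has a Tur\'an density in every such class. The density of a graphic matroid $M(H)$ is at most $\frac{\chi(H)-2}{\chi(H)-1}$, with equality when $H$ is sufficiently connected.
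\end{abstract}

\section{Introduction}

How many edges can a graph on $n$ vertices have without containing a fixed graph $H$? Tur\'an~\cite{Turan} gave the exact answer for cliques. The theorem of Erd\H{o}s, Stone, and Simonovits~\cite{ESi,ESt} gives the answer $\big(\frac{\chi(H)-2}{\chi(H)-1}+o(1)\big)\binom n2$ for every $H$ with an edge.

For matroids, this question has mostly been studied inside a prescribed ambient geometry. Bose and Burton~\cite{BB} and Geelen and Nelson~\cite{GNes} treated projective geometries. Campbell, Kim, and van der Pol~\cite{CKP} treated the Dowling geometries $Q_n(\Gamma)$. They introduced the Tur\'an density $\pi(\Gamma,N)$, computed it for $N=M(K_t)$ with $t\ne4$, and showed that $\pi(\Gamma,M(H))\le\frac{\chi(H)-2}{\chi(H)-1}$.

A broader problem replaces the ambient geometry by a minor-closed class $\cM$. Let $h_\cM(n)$ be the largest size of a simple matroid in $\cM$ of rank at most $n$. For a nonempty matroid $N$, let $\ex_\cM(n,N)$ be the same maximum over the matroids with no submatroid isomorphic to $N$. By the Growth Rate Theorem~\cite{GKW}, the function $h_\cM$ is at most linear, quadratic, exponential, or infinite. The class is \emph{quadratically dense} if it contains all graphic matroids and $h_\cM(n)=O(n^2)$. Examples are the regular matroids, the even-cycle matroids, and the complex-representable matroids with no $U_{2,\ell}$-minor, where $\ell\ge4$.

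Such a class rarely has an ambient geometry: by a theorem of Kahn and Kung~\cite{KK}, Dowling geometries are the only universal models of quadratic size. Even $h_\cM$ is hard to study. Geelen, Nelson, and Walsh~\cite{GNW} proved that Dowling geometries attain it up to $O(n)$, unless $\cM$ contains all $\Gamma$-lift matroids for some nontrivial group $\Gamma$. That theorem concerns the largest members of the class, whereas Tur\'an problems require control of all members of positive density. In this direction, Geelen and Nelson~\cite{GNdhj} conjectured that $\ex_\cM(n,M(K_{t,t}))=o(n^2)$.

In this paper, we describe all members of all quadratically dense classes, up to $o(n^2)$ elements. For a finite group $\Gamma$, let $\Gamma K_n$ be the loopless gain graph on $[n]$ with an edge $g_{ij}$ of gain $g$ from $i$ to $j$, for all $g\in\Gamma$ and $i<j$. Section~\ref{sec:prelim} reviews gain graphs.

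\begin{definition}\label{def:triple}
A \emph{Frobenius triple} $\Phi=(\Gamma,\Gamma_0,\lambda)$ consists of a finite group $\Gamma$, a normal subgroup $\Gamma_0$, and the rank function $\lambda$ of a matroid on $\Gamma_0$, such that
\begin{enumerate}[(i)]
\item $\Gamma_0$ is trivial, or $\Gamma_0=\Gamma$, or $\Gamma$ is a Frobenius group with kernel $\Gamma_0$; and
\item the identity is the only loop of $\lambda$, and every flat of $\lambda$ is a normal subgroup of $\Gamma$.
\end{enumerate}
Let $X$ be a set of edges in a loopless $\Gamma$-gain graph, and let $\Delta_1,\dots,\Delta_c$ be the gain groups of its components. Write $b(X)$ for the number of indices $i$ with $\Delta_i\le\Gamma_0$, and put
\[
r_\Phi(X)=|V(X)|-b(X)+\lambda\Big(\bigcup_{i=1}^c(\Delta_i\cap\Gamma_0)\Big).
\]
We say that $\Phi$ \emph{occurs in} $\cM$ if, for every $n$, the function $r_\Phi$ on $E(\Gamma K_n)$ is the rank function of a matroid in $\cM$. This simple matroid is denoted by $Q_n(\Phi)$.
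\end{definition}

When $\Gamma_0$ is trivial, $Q_n(\Phi)$ is $Q_n(\Gamma)$ without its joints. When $\Gamma_0=\Gamma$ and $\lambda$ has rank one, it is Zaslavsky's lift matroid~\cite{Z2}. Groups of affine maps $x\mapsto ax+b$ of a finite vector space give further examples, familiar from the frame templates of Geelen, Gerards, and Whittle~\cite{GGW}. Walsh has constructed lifts of higher rank from gain graphs~\cite{W1}, as well as elementary lifts of frame matroids over quotient groups~\cite{W2}; to our knowledge, the link with Frobenius groups is due to him. Our contribution is to show that dense matroids have no other source.

\begin{theorem}[Structure theorem]\label{thm:structure}
Let $\cM$ be a quadratically dense minor-closed class and let $\eps>0$. There is a constant $c$ such that the following holds for $n\ge c$. Every simple $M\in\cM$ of rank at most $n$ has disjoint sets $E_1,\dots,E_k$, with $k\le c$, such that
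\begin{enumerate}[(i)]
\item all but at most $\eps n^2$ elements of $M$ lie in $E_1\cup\dots\cup E_k$; and
\item $M|E_i$ is isomorphic to a submatroid of $Q_{n_i}(\Phi_i)$, where $\Phi_i$ occurs in $\cM$ and $n_1+\dots+n_k\le n$.
\end{enumerate}
If $\Gamma_0$ is trivial in every $\Phi_i$, then $M|(E_1\cup\dots\cup E_k)$ is the direct sum of the matroids $M|E_i$.
\end{theorem}

The matroid $Q_n(\Phi)$ has $|\Gamma|\binom n2$ elements and rank less than $n+|\Gamma|$. Hence only finitely many triples occur in $\cM$, up to isomorphism. Let $\alpha=\alpha(\cM)$ be the largest value of $|\Gamma|$ among them. Let $\pi(\Phi,N)$ be the limit, as $n\to\infty$, of the largest proportion of the elements of $Q_n(\Phi)$ in an $N$-free submatroid. This proportion is nonincreasing, by averaging over vertex deletions. When $\Gamma_0$ is trivial, $\pi(\Phi,N)=\pi(\Gamma,N)$.

\begin{theorem}\label{thm:reduction}
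Let $\cM$ be a quadratically dense minor-closed class. Then $h_\cM(n)=(\alpha+o(1))\binom n2$. For every nonempty matroid $N$, the limit $\pi(\cM,N)=\lim_{n\to\infty}\ex_\cM(n,N)/h_\cM(n)$ exists, and
\[
\pi(\cM,N)=\max\Big\{\frac{|\Gamma|}{\alpha}\,\pi(\Phi,N):\Phi=(\Gamma,\Gamma_0,\lambda)\text{ occurs in }\cM\Big\}.
\]
\end{theorem}

Thus one finite list of ambient geometries serves for all Tur\'an problems in the class. For graphic $N$ we obtain the following result. Its bipartite case is the conjecture of Geelen and Nelson.

\begin{theorem}[Erd\H{o}s--Stone theorem for quadratically dense classes]\label{thm:ES}
Let $\cM$ be a quadratically dense minor-closed class, and let $H$ be a simple graph with at least one edge. Then
\[
\pi(\cM,M(H))\le\frac{\chi(H)-2}{\chi(H)-1}.
\]
Equality holds if $\alpha=1$ or if $H$ is $10\alpha^2$-connected.
\end{theorem}

In characteristic zero, only Dowling geometries are needed.

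\begin{corollary}\label{cor:complex}
Let $s\ge1$, and let $\cM$ be the class of complex-representable matroids with no $U_{2,s+3}$-minor. Every simple rank-$n$ member of $\cM$ becomes a direct sum of submatroids of Dowling geometries after $o(n^2)$ elements are deleted. For every nonempty $N$,
\[
\ex_\cM(n,N)=\Big(\max_{1\le j\le s}j\,\pi(\mathbb Z_j,N)+o(1)\Big)\binom n2.
\]
\end{corollary}

For example, by~\cite{CKP} the value of $j\,\pi(\mathbb Z_j,M(K_3))$ is $\frac12$ for $j=1$, is $1$ for $j\in\{2,3\}$, and is $2$ for $j\ge4$. So $\ex_\cM(n,M(K_3))$ is asymptotic to $n^2/4$, $n^2/2$, or $n^2$, according as $s=1$, $s\in\{2,3\}$, or $s\ge4$. Taking $s\ge5$ shows that equality in Theorem~\ref{thm:ES} needs some hypothesis.

Theorem~\ref{thm:reduction} does not evaluate $\pi(\Phi,N)$ in general. Even the analogue of Mantel's theorem is left open here.

\begin{problem}
Determine $\pi(\Phi,M(K_3))$ for every Frobenius triple that occurs in a quadratically dense class.
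\end{problem}

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes terminology and introduces frames, which attach a graph to part of a matroid. Section~\ref{sec:rich} studies sets in which many pairs lie in triangles. In Section~\ref{sec:frame} we find a frame whose graph contains almost all elements. In Section~\ref{sec:groups} we put gains on this graph and prove Theorem~\ref{thm:structure}. The results on Tur\'an densities are deduced in Section~\ref{sec:turan}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}

Our terminology follows Oxley~\cite{Oxley}. A \emph{point} is a rank-one flat, a \emph{triangle} is a three-element circuit, and $\si(M)$ is the simplification of $M$. Sets $X$ and $Y$ are \emph{skew} if $r(X\cup Y)=r(X)+r(Y)$. We abbreviate $X\cup\{e\}$ to $X+e$.

Throughout, $\cM$ is a fixed quadratically dense minor-closed class, and $C$ is an integer with $h_\cM(n)\le Cn^2$ for all $n$. Put $L=8C+2$. Since $L\binom L2>C(2L)^2$,
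\begin{equation}\label{eq:L}
\text{no member of $\cM$ has $L\tbinom L2$ points in a flat of rank at most $2L$.}
\end{equation}
The words \emph{bounded} and \emph{sufficiently large}, and the notations $O(\cdot)$ and $\Omega(\cdot)$, refer to constants that depend only on $\cM$ and on the fixed parameters of the statement being proved.

\begin{theorem}[Geelen and Whittle~\cite{GW}]\label{thm:GW}
For all $\ell$ and $k$ there is $d$ such that every simple matroid $M$ with no $U_{2,\ell}$-minor and with $|M|>d\,r(M)$ has an $M(K_k)$-minor.
\end{theorem}

\subsection{Graphs and gain graphs}

A \emph{$\Gamma$-gain graph} assigns an element of $\Gamma$ to each oriented edge, and the inverse element to the opposite orientation. The gain of a walk is the product of the gains along it. The \emph{gain group} of a connected subgraph at a vertex $v$ consists of the gains of its closed walks at $v$. \emph{Switching} by a function $\sigma$ from the vertices to $\Gamma$ replaces the gain $g$ of an edge from $u$ to $v$ by $\sigma(u)^{-1}g\sigma(v)$. Switching, or changing the base vertex, conjugates the gain group. By Definition~\ref{def:triple}(ii), neither operation affects $r_\Phi$.

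For real $k>0$, we call a nonempty graph \emph{$k$-connected} if every vertex has at least $k$ neighbours and no set of fewer than $k$ vertices disconnects it. If at most $\eta n/2$ vertices are deleted from an $\eta n$-connected graph on at most $n$ vertices, then the remaining graph has diameter at most $6/\eta$. Indeed, the neighbourhoods of every third vertex on a shortest path are disjoint.

\begin{lemma}\label{lem:pieces}
Let $0<\eps<1$ and $\eta=\eps^2/8$. Every simple graph on at most $n$ vertices has vertex-disjoint $\eta n$-connected subgraphs that together contain all but at most $\eps n^2$ of its edges.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of degree less than $\eps n/2$ or, if there is none, a set of fewer than $\eta n$ vertices that disconnects a component. A step of the second kind creates at least two parts, each with at least $\eps n/4$ vertices. The parts inside which no later such step takes place are disjoint, and they are at least as numerous as these steps. So there are at most $4/\eps$ such steps. We lose at most $\eps n^2/2+4\eta n^2/\eps=\eps n^2$ edges.
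\end{proof}

\subsection{Frames}

The following notion is adapted from the $(\alpha,t)$-frame matroids of~\cite{GGW}. A \emph{frame} in $M$ is a pair $(V,T)$ of disjoint sets such that $V$ is independent in $M/T$. An element $e$ is an \emph{edge} with ends $u,v\in V$ if $\{e,u,v\}$ is a triangle of $M/T$. This defines a loopless graph on $V$, the \emph{graph of the frame}. If $M\in\cM$ is simple, then at most $C(|T|+2)^2$ edges join any two vertices. We use the next lemma freely.

\begin{lemma}\label{lem:forest}
Let $(V,T)$ be a frame in $M$.
\begin{enumerate}[(i)]
\item An edge with an end outside $U\subseteq V$ is not spanned by $T\cup U$.
\item Let $S$ be a forest, and let $V'$ consist of one representative from each component of $(V,S)$. Then $S\cup V'$ is independent in $M/T$, so contracting $S$ does not change the restriction to $\cl(T\cup V')$. Moreover, $(V',T)$ is a frame in $M/S$, in which each edge between two components of $(V,S)$ becomes an edge between their representatives.
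\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the uniqueness of fundamental circuits in $M/T$. For (ii), the set $S\cup V'$ has $|V|$ elements and spans $V$ in $M/T$, so it is independent there. This holds for every choice of representatives. Hence vertices of one component are parallel in $M/S/T$, and the triangle formed by an edge between two components and its ends survives in $M/S/T$.
\end{proof}

\section{Rich sets}\label{sec:rich}

Two elements of a simple matroid are \emph{adjacent} if they lie in a common triangle. A nonempty set $W$ is \emph{$\gamma$-rich} if each of its elements is adjacent to at least $\gamma|W|$ elements of $W$.

\begin{lemma}\label{lem:basis}
For every $\gamma>0$ there is $\gamma'>0$ with the following property. Every sufficiently large $\gamma$-rich set $W$ in a simple matroid $M\in\cM$ has a basis $B$ such that each element of $W$ is adjacent to at least $\gamma'|W|$ elements of $B$.
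\end{lemma}

\begin{proof}
We first show that there is a constant $d$ with $|X|\le d\,r(X)$ for all $X\subseteq W$. By averaging, there is an $L$-element set $T\subseteq W$ such that at least $(\gamma/2)^L|X|$ elements of $X$ are adjacent to every element of $T$. Among these elements, discard the at most $CL^2$ that lie in $\cl(T)$, and keep one from each parallel class of $M/T$. Each class has at most $C(L+1)^2$ elements. So if $|X|/r(X)$ is large enough, Theorem~\ref{thm:GW} gives a set $Z$, independent in $M/T$, and a set $Y$ of kept elements with $(M/T/Z)|Y\cong M(K_L)$.

Let $y\in Y$. The $L$ lines joining $y$ to the elements of $T$ are distinct, and each has a third point. Thus the parallel class of $y$ in $M/T$ has at least $L$ elements. They are pairwise nonparallel in $M/Z$, because $Z$ is skew to $T+y$. Hence $T\cup Y$ spans at least $L\binom L2$ points in $M/Z$, contrary to~\eqref{eq:L}.

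Now sample $q=\lceil\gamma|W|/(16d)\rceil$ elements of $W$ independently and uniformly. Each term is spanned by its predecessors with probability at most $d(q-1)/|W|\le\gamma/16$. With probability at least $3/4$, there are at most $\gamma q/4$ such terms. By Hoeffding's inequality, with probability at least $1-|W|e^{-\gamma^2q/2}>1/2$, every element of $W$ is adjacent to at least $\gamma q/2$ terms. Fix an outcome with both properties. The terms not spanned by their predecessors form an independent set, in which every element of $W$ has at least $\gamma q/4$ neighbours. Extend it to a basis of $W$.
\end{proof}

The next lemma is a variant, for dense graphs, of the theorem of Geelen and Nelson on matroids with a spanning clique~\cite{GNspan}. We give a direct proof.

\begin{lemma}\label{lem:richframe}
For every $\gamma>0$ there is $t$ with the following property. Every simple $M\in\cM$ with a sufficiently large $\gamma$-rich basis $B$ has a frame $(V,T)$ with $|T|\le t$ and with at most $t|B|$ non-edges.
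\end{lemma}

\begin{proof}
Choose integers $s,j\ge2$ with $s>Cj^2$ and $(1-\gamma/8)^js^2<1$, and put $w=js^2$. Call a set $P$ \emph{remote} if $r(P\cup U)=|P|+|U|$ for all $U\subseteq B$ with $|U|\le w$.

\medskip\noindent\emph{Step I: no set of $s$ elements has all its pairs remote.}
Suppose that such a set exists. In the graph of the frame $(B,\emptyset)$, we choose $j$ vertex-disjoint stars in turn, each with between $1$ and $s^2$ vertices. After $i$ choices, let $S$ be their edge set, let $U$ be their vertex set, and put $I=S\cup(B-U)$. This set is independent and has size $|B|-i$. The \emph{defect} of one of our pairs $P$ is $2-r_{M/I}(P)$. The total defect is initially less than $s^2$. We show that each star can be chosen to multiply the total by at most $1-\gamma/8$. After $j$ choices, $M/I$ then has rank $j$ and at least $s$ points, a contradiction.

If $P$ has positive defect, then $P\cup I$ is dependent, whereas $P\cup S$ is independent because $P$ is remote. So some $b_P\in B-U$ lies in a circuit of $P\cup I$. By averaging, some $c\in B-U$, different from all the $b_P$, is adjacent to $b_P$ for at least a proportion $\gamma/2$ of these pairs. For each such neighbour $b$, fix an edge $e_b$ joining it to $c$. Let $A$ be a uniformly random subset of these neighbours, and take the star with centre $c$ and leaves $A$. This replaces $I$ by
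\[
I_A=(I-c-A)\cup\{e_b:b\in A\}.
\]
The sets $I_A+c$ and $I$ span each other. So no defect increases, and the defect of $P$ drops by one if $c\in\cl(P\cup I_A)$.

Suppose that $b=b_P$ is adjacent to $c$ and $b\notin A$. Put $J=P\cup(I_A-b)$. The set $J+c$ spans $P\cup(I-b)$, and therefore spans $b$. By the exchange property, either $c\in\cl(J+b)$ or $b\in\cl(J)$. In the second case $c\in\cl(J+e_b)$. Thus the defect of $P$ drops for at least one of the choices $A$ and $A+b$, so it drops with probability at least $1/2$. As each defect is at most $2$, the expected decrease is at least $\gamma/8$ times the total. This completes Step I.

Let $T_0$ be a maximal set all of whose subsets of size at most two are remote. Then $|T_0|<s$. By maximality, every element of $M$ is spanned by $T_0$ and at most $w$ elements of $B$.

\medskip\noindent\emph{Step II: there is a bounded set $T$ such that every element is spanned by $T$ and two elements of $B$.}
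Choose elements $f_1,f_2,\dots$ and sets $U_1,U_2,\ldots\subseteq B$ of size at most $w$, for as long as possible, such that $f_i\in\cl(T_0\cup U_i)$ but $f_i$ is not spanned by $T_0\cup U_1\cup\dots\cup U_{i-1}$ and two elements of $B$. It suffices to show that this process cannot run for $p$ steps, where $p$ is a large constant.

Suppose that it does. The sets $U_1,\dots,U_p$ are distinct. By the sunflower lemma~\cite{ER}, as many of them as we wish have a common pairwise intersection $U$. Put $T_1=T_0\cup U$, and let $V_1\subseteq B$ be a basis of $M/T_1$, so that $|B-V_1|\le s+w$. Discard the first member of the sunflower, and every member whose petal $U_i-U$ is not contained in $V_1$. For each remaining $i$, the fundamental circuit of $f_i$ in $M/T_1$ contains three distinct elements $x_i,y_i,z_i$ of its petal.

Let $k=9C+1$, and choose disjoint $k$-element sets $X,Y,Z\subseteq V_1$ at random, avoiding the petals. For each $i$, with probability at least $(\gamma/2)^{3k}$, the elements $x_i$, $y_i$, $z_i$ are adjacent to all of $X$, $Y$, $Z$, respectively. So we may assume that this holds for $k^3$ indices. Assign a different triple $(x,y,z)\in X\times Y\times Z$ to each of them. Contract $T_1$, the elements of these petals other than $x_i,y_i,z_i$, and edges $x_ix$, $y_iy$, $z_iz$. These edges form a forest, so $\{f_i,x,y,z\}$ is a circuit of the resulting minor. There, $X\cup Y\cup Z$ is independent and spans at least $k^3>C(3k)^2$ points. This contradiction completes Step II.

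\medskip
Finally, let $V\subseteq B$ be a basis of $M/T$, so that $|B-V|\le|T|$. Every non-edge of $(V,T)$ lies in a flat $\cl(T+v)$ or $\cl(T+u+v)$, where $u\in B-V$ and $v\in B$. There are $O(|B|)$ such flats, and each has bounded size.
\end{proof}

\section{Frames in dense matroids}\label{sec:frame}

\subsection{A rich set in a minor}

The proof below follows Mader's argument for graph minors~\cite{Mader}. Counting configurations in minimal minors of matroids is also the method of~\cite{GW,NNR}.

\begin{lemma}\label{lem:minor}
There is $\gamma>0$ with the following property. If $d$ is sufficiently large and $M\in\cM$ is simple with $|M|>d\,r(M)$, then some simple minor of $M$ has a $\gamma$-rich set of size at least $\gamma d$.
\end{lemma}

\begin{proof}
Write $\tau(\cdot)$ for the number of triangles, and put $a=(d-1)/3$. Let $M_1$ be a minimal simple minor with $|M_1|>d\,r(M_1)$. For every element $e$ we have $|M_1|-|\si(M_1/e)|>d$, so $e$ lies in more than $d-1$ triangles. Hence $\tau(M_1)>a|M_1|$.

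Let $M_2$ be a minimal simple minor with $\tau(M_2)>a|M_2|$. As $a$ is large, $|M_2|\ge6$. Some element $e$ lies in at most $3\tau(M_2)/|M_2|\le\tau(M_2)/2$ triangles. Then $\tau(M_2)/2\le\tau(M_2\backslash e)\le a|M_2|$, so $e$ lies in at most $6a$ triangles. The set $W$ of elements adjacent to $e$ therefore has size at most $12a$. Since $|M_2|-|\si(M_2/e)|\ge|W|/2$, minimality gives
\[
\tau(M_2)-\tau(\si(M_2/e))>a|W|/2.
\]
A triangle with at most one element in $W$ does not span $e$, and two of its elements are alone in their parallel classes in $M_2/e$. Such triangles therefore give distinct triangles of $\si(M_2/e)$. So more than $a|W|/2$ triangles have at least two elements in $W$.

Each pair lies in at most $4C$ triangles. Thus $W$ contains more than $a|W|/(8C)$ adjacent pairs, and has a nonempty subset in which every element has at least $a/(8C)$ neighbours. This subset is $1/(96C)$-rich.
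\end{proof}

\subsection{Undoing the contraction}

Tur\'an problems concern submatroids, so we must return from the minor to $M$.

\begin{lemma}\label{lem:lift}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for sufficiently large $n$. If $M\in\cM$ is simple, $r(M)\le n$, and $|M|\ge\eps n^2$, then $M$ has a frame $(W,\{e\})$, with $W\neq\emptyset$, in which every vertex has at least $\gamma n$ neighbours.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:minor}, \ref{lem:basis}, and~\ref{lem:pieces}, $M$ has a frame $(V,R)$, with $R$ independent, whose graph has an $\eta n$-connected simple subgraph $G$. Here $\eta>0$ is a constant, but we know only that $|R|\le n$. We shall show that $\Omega(n^4)$ four-cycles of $G$ are circuits of $M$.

For $A\subseteq R$ and $z\in R-A$, say that a four-cycle $Q$ of $G$ \emph{detects} $(A,z)$ if $z\in\cl(Q\cup(R-A-z))$. Put $p=5L^3$. Choose $z_1,z_2,\ldots\in R$, for as long as possible, such that $p$ vertex-disjoint four-cycles detect $(\{z_1,\dots,z_{i-1}\},z_i)$.

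We claim that fewer than $L$ elements are chosen. Otherwise, put $A=\{z_1,\dots,z_L\}$ and fix $L$ branch vertices in $G$. For each pair $u,v$ of branch vertices and each $i\le L$, take one of the four-cycles associated with $z_i$. By the choice of $p$, these cycles can be taken disjoint from each other and from the branch vertices. Join two opposite vertices of each cycle to its $u$ and $v$, respectively. We can do this greedily, by paths of bounded length whose interiors avoid everything else. Let $S$ be the forest formed by these paths and, in each cycle, the two edges at the vertex joined to $u$.

In $M/(R-A)/S$, the other two edges of each cycle join $u$ and $v$. The edges obtained for a given pair $u,v$, together with $z_{i+1},\dots,z_L$, span $z_i$. By downward induction on $i$, these edges span $A$. As $A$ is independent in this minor, they include at least $L$ pairwise nonparallel elements. So $A$ and the branch vertices span at least $L\binom L2$ points, contrary to~\eqref{eq:L}.

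Let $A$ now be the final set of chosen elements. For each $z\in R-A$, some set $U_z$ of at most $4p$ vertices meets every four-cycle that detects $(A,z)$. Put $Z_v=\{z\in R-A:v\in U_z\}$, so that $\sum_v|Z_v|\le4pn$. Delete from $G$ the at most $\eta n/2$ vertices with $|Z_v|>8p/\eta$. Then $G$ still has minimum degree at least $\eta n/2$.

We use the following observation twice. Let $R'\subseteq R$, and let $X$ be a set of common neighbours of distinct vertices $u$ and $v$.
\begin{quote}
If the edges $xv$, for $x\in X$, have rank at most $k$ in $M/R'/\{ux:x\in X\}$, then the cycle $uxvy$ is a circuit of $M/R'$ for at least $|X|^2/(Ck^2)-|X|$ ordered pairs of distinct $x,y\in X$.
\end{quote}
Indeed, these edges fall into at most $Ck^2$ parallel classes in that minor. If $xv$ and $yv$ are parallel there, then $\{xv,yv\}\cup\{ux':x'\in X\}$ contains a circuit of $M/R'$. By Lemma~\ref{lem:forest}(i), this circuit has no vertex of degree one, so it is $uxvy$.

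First let $X$ consist of all common neighbours of $u$ and $v$, and let $R'=R-(A\cup Z_u\cup Z_v)$. The edges $xv$ are then spanned in the minor by the bounded set $A\cup Z_u\cup Z_v\cup\{u,v\}$. If $Q=uxvy$ is a circuit of $M/R'$, then $Q\cup Z$ is a circuit of $M$ for some $Z\subseteq R'$. The cycle $Q$ detects $(A,z)$ for every $z\in Z$, so $Z\subseteq Z_x\cup Z_y$. Since $G$ has $\Omega(n^3)$ paths of length two, convexity gives $\Omega(n^4)$ quadruples $(u,x,v,y)$ for which $uxvy$ is a circuit of $M/(Z_x\cup Z_y)$.

For each pair $(x,y)$ that appears, choose the vertex $u$ that appears with it in the most quadruples. Let $X_{xy}$ consist of $u$ and the corresponding vertices $v$. Then $\sum|X_{xy}|=\Omega(n^3)$. In $M/\{xv:v\in X_{xy}\}$, each edge $vy$ with $v\in X_{xy}$ is spanned by the bounded set $Z_x\cup Z_y\cup\{uy\}$. Apply the observation to $x$, $y$, and $X_{xy}$, with $R'=\emptyset$. By convexity, $\Omega(n^4)$ four-cycles of $G$ are circuits of $M$.

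Some edge $e=uv$ lies in $\Omega(n^2)$ of these circuits $uvxy$. Partition the other vertices into $V_1$ and $V_2$ so that $x\in V_1$ and $y\in V_2$ for at least a quarter of them. Let $W_0$ consist of the edges of $G$ from $v$ to $V_1$ and from $u$ to $V_2$. As $W_0+e$ is a tree, $(W_0,\{e\})$ is a frame. Each of the selected circuits gives an edge of this frame, namely $xy$, with ends $vx$ and $uy$. So the frame has at most $n$ vertices and $\Omega(n^2)$ pairs of neighbours, and a suitable subset $W\subseteq W_0$ is as required.
\end{proof}

\begin{proposition}\label{prop:frame}
For every $\eps>0$ there is $t$ such that, for sufficiently large $n$, every simple $M\in\cM$ of rank at most $n$ has a frame $(V,T)$ with $|T|\le t$ and with at most $\eps n^2$ non-edges.
\end{proposition}

\begin{proof}
We choose frames $(W_1,\{e_1\}),(W_2,\{e_2\}),\dots$ in turn. Let $F$ be the flat spanned by the sets $W_i+e_i$ chosen so far. While at least $\eps n^2/2$ elements lie outside $F$, obtain the next frame by applying Lemma~\ref{lem:lift} to $M\backslash F$. Its edges add at least $\gamma^2n^2/2$ elements to $F$, so the process stops after a bounded number $k$ of steps. We may assume that $k\ge1$, since otherwise the empty frame will do.

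Put $T_0=\{e_1,\dots,e_k\}$ and $M'=\si((M|F)/T_0)$. Let $W_i'$ be a basis of $W_i$ in $M/T_0$. Then $|W_i-W_i'|\le k$, and each triangle of $M/e_i$ with two elements in $W_i'$ remains a triangle in $M/T_0$. So the image of $\bigcup_iW_i'$ in $M'$ is a spanning set of size at most $kn$, in which every element has at least $\gamma n-k$ neighbours. By Lemmas~\ref{lem:basis} and~\ref{lem:richframe}, $M'$ has a frame $(V,T_1)$ with $T_1$ bounded and with $O(n)$ non-edges. The set $\cl(T_0)$ and the parallel classes of $M/T_0$ have bounded size. Hence only $O(n)$ elements of $F$ are non-edges of the frame $(V,T_0\cup T_1)$ of $M$.
\end{proof}

\section{From frames to groups}\label{sec:groups}

\subsection{Coverings}

As in the work of Kahn and Kung~\cite{KK}, the group comes from bijections defined by triangles. Let $o$ be a vertex of a frame in $M$, and let $G$ be a subgraph of the graph of the frame that avoids $o$. A \emph{covering} of $G$ consists of
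\begin{itemize}
\item a nonempty finite set $I$;
\item for each $v\in V(G)$, edges $v_i$, for $i\in I$, that join $o$ to $v$ and are pairwise nonparallel in $M$; and
\item gains on $G$ in $\Sym(I)$, acting on the right, such that $\{e,u_i,v_{ig}\}$ is a triangle of $M$ whenever $i\in I$ and $e$ has gain $g$ from $u$ to $v$.
\end{itemize}
Switching amounts to renumbering the edges $v_i$. Suppose that $S$ is a forest in $G$ whose gains are all $1$. Then $u_i$ and $v_i$ are parallel in $M/S$ whenever $u$ and $v$ lie in one component of $S$. So, by Lemma~\ref{lem:forest}, the graph $G/S$ with its loops removed inherits a covering in $M/S$.

\begin{lemma}\label{lem:covering}
For every $\eps>0$ there are $\mu$ and $\eta>0$ such that the following holds for sufficiently large $n$. Every simple $M\in\cM$ of rank at most $n$ has a minor $M'$ with a frame whose graph contains vertex-disjoint $\eta n$-connected subgraphs $G_1,\dots,G_k$, each having a covering with $|I|\le\mu$. The set $E$ of their edges satisfies $M'|E=M|E$ and $|E|\ge|M|-\eps n^2$.
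\end{lemma}

\begin{proof}
Take the frame $(V,T)$ given by Proposition~\ref{prop:frame} for $\eps/2$, and delete its non-edges outside $V\cup T$. Put $\mu=C(t+2)^2$, and let $0<\delta<\min\{1,\eps/(8\mu)\}$. While some vertex has at least $\delta n$ neighbours that are not yet neighbours of a root, declare it a \emph{root}. This produces at most $1/\delta$ roots. At most $\mu\delta n^2$ edges have an end that is not a neighbour of a root.

A \emph{spoke} is an edge between a root and a non-root. An edge $e$ between non-roots $u$ and $v$ \emph{fails} at a spoke $f$ from $o$ to $u$ if no spoke from $o$ to $v$ forms a triangle with $e$ and $f$. Suppose that at least $\delta^2n$ edges fail at $f$. Then contract $f$, remove $u$ from $V$, and simplify, keeping all of $\cl(T\cup(V-u))$. The restriction to this set is unchanged. The failing edges become spokes, parallel neither to each other nor to the old spokes that were kept. So the number of spokes rises by at least $\delta^2n-\mu/\delta$. It never exceeds $\mu n/\delta$. After a bounded number of these steps we therefore reach a minor $M'$ in which fewer than $\delta^2n$ edges fail at each spoke.

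Discard the $O(n)$ original edges at roots and removed vertices, the edges with an end that was not originally a neighbour of a root, and the at most $\mu\delta n^2$ edges that still fail at some spoke. Apply Lemma~\ref{lem:pieces}, with parameter $\delta$, to the underlying simple graph of what is left. This gives $G_1,\dots,G_k$, and in total we have lost at most $(\eps/2+3\mu\delta)n^2+O(n)\le\eps n^2$ elements.

For each $G_j$, choose a root $o$ that is a neighbour of one of its vertices. Let $e=uv$ be an edge of $G_j$. In $M'/e$, the spokes from $o$ to $u$ are pairwise nonparallel, and so are those from $o$ to $v$. As $e$ fails at no spoke, the triangles through $e$ define a bijection between these two sets. Since $G_j$ is connected, these bijections give a covering.
\end{proof}

\subsection{Complete gain graphs}

In a \emph{subdivision} of a gain graph, each edge is replaced by a path of the same gain.

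\begin{lemma}\label{lem:gain}
Fix a finite group $\Sigma$, an integer $m$, and $\eta>0$, and let $n$ be sufficiently large. Let $G$ be a loopless $\eta n$-connected $\Sigma$-gain graph on at most $n$ vertices. By deleting a bounded number of vertices and switching, we can obtain a connected graph whose gains lie in a subgroup $\Gamma\le\Sigma$ and which contains a subdivision of $\Gamma K_m$ of bounded size.
\end{lemma}

\begin{proof}
Let $q$ be a large constant. While the deletion of at most $q$ vertices reduces the order of the gain group, perform such a deletion. This happens at most $|\Sigma|$ times. Then switch so that a spanning tree has all gains $1$. All gains now lie in the gain group $\Gamma$. After any further deletion of at most $q$ vertices, the gain group at each vertex is still $\Gamma$, and the diameter is at most $6/\eta$.

Let $u,v$ be distinct vertices, and let $U$ be a set of at most $q/2$ other vertices. We show that every element of $\Gamma$ is the gain of a $uv$-path in $G-U$ whose length is bounded in terms of $\eta$ and $|\Sigma|$ only. For large enough $q$, the subdivision can then be built one path at a time.

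We grow a subgraph $Y$ of $G-U-v$ with a marked vertex $y$, starting from the single vertex $y=u$. Let $A$ be the set of gains of the $uy$-paths in $Y$. If $A\neq\Gamma$, then $\{g\in\Gamma:Ag=A\}$ is a proper subgroup. Take a breadth-first search tree of $G-U-v-(V(Y)-y)$ rooted at $y$. The gains of its fundamental closed walks generate $\Gamma$, so one of them lies outside that subgroup. This gives two paths from $y$ to a common vertex $y'$, of length at most $6/\eta+1$, whose gains $g_1,g_2$ satisfy $Ag_1\ne Ag_2$. Add both paths to $Y$ and mark $y'$. The new set of gains contains $Ag_1\cup Ag_2$, so it is larger than $A$. After fewer than $|\Gamma|$ rounds we have $A=\Gamma$. Finish with a shortest path from $y$ to $v$ that avoids $U$ and the rest of $Y$.
\end{proof}

\subsection{The rank function}

\begin{lemma}\label{lem:rank}
Let $(V,T)$ be a frame in a matroid $M$. Let $G$ be a connected subgraph of its graph, with a covering whose gains lie in $\Gamma\le\Sym(I)$. Suppose that $G$ contains $\Gamma K_m$ on vertices $1,\dots,m$, where $m\ge4$. Then there is a Frobenius triple $\Phi=(\Gamma,\Gamma_0,\lambda)$ such that every set $X$ of edges of $G$ avoiding the vertex $m$ satisfies
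\[
r_M(X)=r_\Phi(X)\qquad\text{and}\qquad r_{M/T}(X)=|V(X)|-b(X).
\]
\end{lemma}

\begin{proof}
\emph{Step I: connected sets.}
For $J\subseteq I$, write $v_J=\{v_i:i\in J\}$. Let $Y\subseteq\cl(T)$ and $i\in I$. Let $X$ be a nonempty connected set of edges, with spanning tree $S$ and with gain group $\Delta$ at $v$. Both $X+v_i$ and $S\cup v_{i\Delta}$ span $u_{ig}$ whenever $X$ has a walk of gain $g$ from $v$ to $u$. Hence these two sets span each other. By Lemma~\ref{lem:forest}, the edge $v_i$ is not spanned by $Y\cup X$, and $S$ is skew to $T\cup\{o,v\}$. Therefore
\begin{equation}\label{eq:orbit}
r(Y\cup X)=|V(X)|-2+r(Y\cup v_{i\Delta}).
\end{equation}
If $e$ has gain $g$ from $u$ to $v$, then $u_J+e$ and $v_{Jg}+e$ span each other, while $e$ is spanned by neither $Y\cup u_J$ nor $Y\cup v_{Jg}$. So $r(Y\cup u_J)=r(Y\cup v_{Jg})$. Any two vertices of $G$ are joined by walks of every gain in $\Gamma$, and $i\Delta g=(ig)(g^{-1}\Delta g)$. We conclude that, for fixed $Y\subseteq\cl(T)$ and connected $X$,
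\begin{equation}\label{eq:conj}
r(Y\cup X)-|V(X)|\text{ depends only on the conjugacy class of $\Delta$ in $\Gamma$.}
\end{equation}

For $A\subseteq\Gamma$, put $\rho(A)=r(\{g_{12}:g\in A\cup\{1\}\})-1$. This is the rank function of a matroid on $\Gamma$. By~\eqref{eq:conj}, it is invariant under conjugation and satisfies $\rho(A)=\rho(\langle A\rangle)$, so its flats are subgroups. Every $g\ne1$ moves some $i\in I$, so~\eqref{eq:orbit} shows that $1$ is its only loop. For connected $X$, we have
\begin{equation}\label{eq:connected}
r(X)=|V(X)|-1+\rho(\Delta).
\end{equation}
The same construction in $M/T$ gives a matroid on $\Gamma$ of rank at most one. Let $\Gamma_0$ be its set of loops, which is a flat of $\rho$. By~\eqref{eq:conj} with $Y=T$, the set $\Gamma_0$ is a normal subgroup, and $r_{M/T}(X)=|V(X)|-b(X)$ for connected $X$. This formula extends to all $X$, because $V$ is independent in $M/T$. Let $\lambda$ be the restriction of $\rho$ to $\Gamma_0$.

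\medskip\noindent\emph{Step II: the group.}
Let $g,h\in\Gamma$, and put $D=\{1_{12},g_{12},1_{34},g_{34}\}$. By~\eqref{eq:connected},
\[
r(D+h_{13})=3+\rho(\{g,hgh^{-1}\})\qquad\text{and}\qquad r(D+1_{13}+h_{13})=3+\rho(\{g,h\}).
\]
If $g\in\Gamma_0$, then $D$ spans no edge $h_{13}$, even in $M/T$. So $\rho(\{g,hgh^{-1}\})$ does not depend on $h$, and equals $\rho(\{g\})$. Thus every flat of $\lambda$ is normal in $\Gamma$. If $g\notin\Gamma_0$, then $r(D)=4$ and $D$ spans $1_{13}$. In this case
\begin{equation}\label{eq:malnormal}
\rho(\{g,hgh^{-1}\})=1\quad\text{implies}\quad\rho(\{g,h\})=1.
\end{equation}

Let $\Delta$ be a subgroup of $\Gamma$ not contained in $\Gamma_0$. Consider the subgroups $\Delta\cap\cl_\rho(\{g\})$ for $g\in\Delta-\Gamma_0$. Their nonidentity elements partition $\Delta-\Gamma_0$. Conjugation by $\Delta$ permutes these subgroups, and by~\eqref{eq:malnormal} each is its own normalizer in $\Delta$. So the conjugates of one of them, say $A$, cover exactly $|\Delta|-|\Delta|/|A|\ge|\Delta|/2$ nonidentity elements. There is no room for a second conjugacy class. Hence $|\Delta\cap\Gamma_0|=|\Delta|/|A|$, so $\Delta=(\Delta\cap\Gamma_0)A$, and
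\begin{equation}\label{eq:split}
\rho(\Delta)=\rho(\Delta\cap\Gamma_0)+1.
\end{equation}
If $\Gamma_0$ is proper and nontrivial, the case $\Delta=\Gamma$ shows that $\Gamma$ is a Frobenius group with complement $A$ and kernel $\Gamma_0$. Thus $\Phi$ is a Frobenius triple.

\medskip\noindent\emph{Step III: arbitrary sets.}
Let $M'=M/1_{1m}$. Sets of edges that avoid the vertex $m$ have the same ranks in $M'$ and $M'/T$ as in $M$ and $M/T$. For a subgroup $\Delta$, put $Y_\Delta=\{g_{1m}:1\ne g\in\Delta\cap\Gamma_0\}$. Then $Y_\Delta\subseteq\cl_{M'}(T)$. By~\eqref{eq:connected}, ranks of sets of these elements in $M'$ are given by $\lambda$, and $\{g_{12}:g\in\Delta\}$ spans $Y_\Delta$ in $M'$. The proof of~\eqref{eq:conj} applies to the inherited covering in $M'$. So every connected set $X$ that avoids $m$ and has gain group $\Delta$ spans $Y_\Delta$ in $M'$. By~\eqref{eq:connected} and~\eqref{eq:split}, such a set satisfies $r_{M'/Y_\Delta}(X)=|V(X)|-b(X)$.

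Now let $X$ avoid $m$ and have components $X_1,\dots,X_c$, with gain groups $\Delta_1,\dots,\Delta_c$. In $M'$, the set $Y=\bigcup_jY_{\Delta_j}$ is spanned both by $X$ and by $T$. Hence
\[
|V(X)|-b(X)=r_{M'/T}(X)\le r_{M'/Y}(X)\le\sum_jr_{M'/Y_{\Delta_j}}(X_j)=|V(X)|-b(X),
\]
and $r_M(X)=r_{M'/Y}(X)+r_{M'}(Y)=r_\Phi(X)$.
\end{proof}

\subsection{The structure of dense matroids: Proof of Theorem~\ref{thm:structure}}

\begin{proof}
Apply Lemma~\ref{lem:covering} with $\eps/2$. We obtain a minor $M'$, a frame $(V,T)$, and graphs $G_1,\dots,G_k$ with $k\le1/\eta$. There are finitely many Frobenius triples with $|\Gamma|\le\mu!$. Choose $m\ge4$ so large that any of them occurs in $\cM$ as soon as $r_\Phi$ defines a member of $\cM$ on $E(\Gamma K_{m-1})$.

Apply Lemma~\ref{lem:gain} to $G_i$. Switch by elements of $\Gamma$ at the internal vertices of the paths in the subdivision, so that all but the last edge of each path have gain $1$. These edges form a forest. Contracting it gives a connected graph that has a covering and contains $\Gamma K_m$. Lemma~\ref{lem:rank} provides a triple $\Phi_i$, and this triple occurs in $\cM$ by the choice of $m$.

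Let $E_i$ consist of the edges of $G_i$ that avoid the deleted vertices and the subdivision. This discards $O(n)$ edges, and the contraction does not affect the restriction to $T\cup E_i$. So $M|E_i$ has rank function $r_{\Phi_i}$. As $M$ is simple, edges of $E_i$ with the same ends have different gains. Thus $M|E_i$ is isomorphic to a submatroid of $Q_{n_i}(\Phi_i)$, where $n_i=|V(G_i)|$, and $\sum_in_i\le|V|\le n$.

If $\Gamma_0$ is trivial in every $\Phi_i$, then $r_{M'/T}(E_i)=r_M(E_i)$ by Lemma~\ref{lem:rank}. The graphs $G_i$ are vertex-disjoint, so
$r_M(\bigcup_iE_i)\ge r_{M'/T}(\bigcup_iE_i)=\sum_ir_M(E_i)$. This proves the last assertion.
\end{proof}

\section{Tur\'an densities}\label{sec:turan}

\subsection{Reduction to gain graphs: Proofs of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:complex}}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\theta$ be the largest value of $|\Gamma|\,\pi(\Phi,N)$ among the triples that occur in $\cM$. Since $Q_{n-\alpha}(\Phi)$ has rank at most $n$, we have $\ex_\cM(n,N)\ge(\theta-o(1))\binom n2$.

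Conversely, fix $\eps>0$. As only finitely many triples occur, there is a constant $c'$ such that, for all of them and all $j$, every $N$-free submatroid of $Q_j(\Phi)$ has at most $(\theta+\eps)j^2/2+c'$ elements. For large $n$, Theorem~\ref{thm:structure} shows that a simple $N$-free matroid $M\in\cM$ of rank at most $n$ satisfies
\[
|M|\le\eps n^2+\sum_{i=1}^k\Big((\theta+\eps)\frac{n_i^2}2+c'\Big)\le(\theta+3\eps)\frac{n^2}2+cc'.
\]
Hence $\ex_\cM(n,N)=(\theta+o(1))\binom n2$. The same argument with nothing forbidden gives $h_\cM(n)=(\alpha+o(1))\binom n2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
The class contains all graphic matroids and no finite projective plane, so it is quadratically dense by~\cite{GKW}. Let $\Phi$ occur in it. Suppose that $\Gamma_0$ has a subgroup of prime order $p$. The edges with gains in this subgroup form the lift matroid of $\mathbb Z_pK_n$. For $n\ge4$, this has the extended lift matroid of $\mathbb Z_pK_3$ as a minor, which is representable only in characteristic $p$~\cite{Z4}. So $\Gamma_0$ is trivial.

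Then $Q_n(\Phi)$ is a submatroid of $Q_n(\Gamma)$, which is a minor of $Q_{n+2}(\Phi)$. For $n\ge3$, the geometry $Q_n(\Gamma)$ is complex-representable exactly when $\Gamma$ is cyclic, and its longest line minor has $|\Gamma|+2$ points~\cite{Dowling}. The groups that occur are therefore $\mathbb Z_1,\dots,\mathbb Z_s$. Now apply Theorems~\ref{thm:structure} and~\ref{thm:reduction}.
\end{proof}

\subsection{Graphic matroids: Proof of Theorem~\ref{thm:ES}}

\begin{lemma}\label{lem:hom}
Let $\Phi$ occur in $\cM$, and let $H$ be a simple $10\alpha^2$-connected graph. If $Q_n(\Phi)|X\cong M(H)$, then $H$ has a homomorphism to the graph $G=(V(X),X)$.
\end{lemma}

\begin{proof}
Identify $X$ with $E(H)$. For $Y\subseteq X$, the notation $V(Y)$ refers to $G$. Put $t=\lambda(\Gamma_0)\le\alpha-1$. By the formula for $r_\Phi$, an edge with an end outside $V(Y)$ is not spanned by $Y$. So the edges at any vertex of $G$ contain a cocircuit of $M(H)$. As $G$ has edge multiplicities at most $\alpha$, each of its vertices has at least $10\alpha$ neighbours.

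Suppose that $G-U$ is disconnected. Then $X$ has a partition into nonspanning sets $X_1,X_2$ with $V(X_1)\cap V(X_2)\subseteq U$. Since $b(X)\le b(X_1)+b(X_2)$, we get $r(X_1)+r(X_2)-r(X)\le|U|+t$. The left side is at least $10\alpha^2-1$, because the vertical connectivity of $M(H)$ equals the connectivity of $H$~\cite[Theorem~8.6.1]{Oxley}. Hence $|U|\ge9\alpha$.

For $w\in V(G)$, let $X_w=E(G-w)$. We claim that in any partition of $X_w$ into skew sets $X_1$ and $X_2$, one part has rank at most $\alpha$. Let $S=V(X_1)\cap V(X_2)$, and let $c$ be the total number of components that $X_1$ and $X_2$ form in $G$. Then
\[
|V(X_w)|+|S|-c\le r(X_1)+r(X_2)=r(X_w)\le|V(X_w)|+t.
\]
If one of the components contains all of $V(X_w)$, then the other part has rank at most $t+1\le\alpha$, as claimed. Otherwise, the vertex set $D$ of each component is either contained in $S$ or meets $S$ in a set that disconnects $G-w$. Thus $|D\cap S|\ge\min\{|D|,8\alpha\}\ge2$. Every vertex lies in a component with more than $4\alpha$ vertices, so $|S|>4\alpha$ and
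\[
c=\sum_{v\in S}\ \sum_{D\ni v}\frac1{|D\cap S|}\le\Big(\frac12+\frac14\Big)|S|.
\]
As $|S|\le c+t$, this gives $|S|\le4t<4\alpha$, a contradiction. The claim follows.

Consequently, all but at most one of the components of the subgraph $(V(H),X_w)$ of $H$ have at most $\alpha+1$ vertices. Say that $x\in V(H)$ \emph{belongs to} $w$ if at most $\alpha$ edges of $H$ at $x$ lie in $X_w$. A vertex that belonged to two vertices of $G$ would have degree at most $3\alpha$, which is impossible. Let $xy$ be an edge of $H$ whose ends in $G$ are $w$ and $w'$. It is not spanned by $X_w$, so $x$ and $y$ lie in different components of $(V(H),X_w)$. Hence one of them belongs to $w$. Likewise one of them, necessarily the other, belongs to $w'$. So belonging defines the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
For the upper bound we use the switching argument of~\cite{CKP}. Let $\Phi$ occur in $\cM$, and let $Q_n(\Phi)|X$ be $M(H)$-free. After a uniformly random switching, the expected number of edges of $X$ with gain $1$ is $|X|/|\Gamma|$. These edges form a simple graph on which $r_\Phi$ is the graphic rank function, so this graph does not contain $H$. The Erd\H{o}s--Stone--Simonovits theorem gives $\pi(\Phi,M(H))\le\frac{\chi(H)-2}{\chi(H)-1}$, and Theorem~\ref{thm:reduction} gives the same bound for $\cM$.

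For the lower bound, take a triple with $|\Gamma|=\alpha$. Partition $[n]$ into $\chi(H)-1$ nearly equal classes, and let $X$ consist of all edges of $\Gamma K_n$ between different classes. If $H$ is $10\alpha^2$-connected, then $Q_n(\Phi)|X$ is $M(H)$-free by Lemma~\ref{lem:hom}. If $\alpha=1$, it is $M(H)$-free because the cycle matroid of a graph determines its chromatic number. In both cases $\pi(\Phi,M(H))\ge\frac{\chi(H)-2}{\chi(H)-1}$, and Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

\end{document}
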